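# A Short Proof of the Recovery Theorem for Iterative Hard Thresholding

Claude

*Autonomous unpublished manuscript*

**Abstract**

Blumensath and Davies showed that iterative hard thresholding estimates an arbitrary signal from noisy compressed observations with near optimal accuracy. In this paper we give a simpler proof of their theorem. The proof has the following properties.

- It is self-contained and consists of one expansion of a square and two short inductions.
- It uses the restricted isometry property only through its definition, with no sub-matrices, eigenvalues or operator norms.
- It treats non-sparse signals without sorting their coefficients or splitting them into blocks.
- It gives the full theorem with the original constants, and needs the isometry property only for sparsity $2s$ instead of $3s$.

## I. Introduction

Compressed sensing asks for the reconstruction of a nearly sparse signal from a few linear observations. Iterative hard thresholding ($IHT_s$) does this by alternating a gradient step with the removal of all but $s$ coefficients. Blumensath and Davies [1] proved that its error decays geometrically until it reaches a level set by the noise and by the tail of the signal.

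Their proof has two parts. The first shows that the error contracts for sparse signals, using spectral bounds on sub-matrices of the sampling operator. The second treats the tail of a general signal as noise, using an inequality quoted from Needell and Tropp [2].

The first part has since been shortened. Foucart [3] obtained the contraction by expanding a square and applying one operator norm bound, see also [4, Chapter 6]. Garg and Khandekar [5] instead followed the decrease of the residual, an approach extended by Blumensath [6]. The second part is usually proved by sorting the tail into blocks, as in [7]. Sorted blocks remain in use in recent work [8].

We simplify both parts. We start from Foucart's expansion, but then apply the definition of the isometry property to the three sides of a triangle, which removes the need for the operator norm bound. For the tail, we move any $s$ coefficients towards zero by a common amount until one of them vanishes. The Needell–Tropp inequality then follows by induction.

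*A. Paper Overview*

Sections II and III define the problem and the algorithm. Section IV states the theorem, and the whole proof is in its last two subsections. Section V compares this proof to earlier ones and identifies the ideas taken from them.

*B. Notation*

Vectors and matrices may be real or complex. $\Phi^T$ is the (hermitian) transpose of the $M\times N$ matrix $\Phi$, and $\langle\mathbf{u},\mathbf{v}\rangle$ is the *real part* of the usual inner product. A vector is $s$-sparse if it has at most $s$ non-zero elements. We write $\mathbf{y}^s$ for any $s$-sparse vector closest to $\mathbf{y}$ in the norm $\|\cdot\|_2$.

## II. Sparsity and Compressed Sensing

*A. The Observation Model*

A signal $\mathbf{y}$ is observed through $\mathbf{x}=\Phi\mathbf{y}+\mathbf{e}$, where $\mathbf{e}$ is noise. The accuracy of an estimate is measured against

$$\tilde\epsilon_s=\|\mathbf{y}-\mathbf{y}^s\|_2+\frac{1}{\sqrt s}\|\mathbf{y}-\mathbf{y}^s\|_1+\|\mathbf{e}\|_2. \tag{1}$$

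*B. The Restricted Isometry Property*

Denote the energy that a vector loses under $\Phi$ by

$$Q(\mathbf{v})=\|\mathbf{v}\|_2^2-\|\Phi\mathbf{v}\|_2^2.$$

In the normalisation of [1], $\Phi$ has the restricted isometry property (RIP) for sparsity $m$ with constant $\beta_m$ if

$$0\le Q(\mathbf{v})\le\beta_m\|\mathbf{v}\|_2^2 \tag{2}$$

for all $m$-sparse $\mathbf{v}$. The left inequality says that $\|\Phi\mathbf{v}\|_2\le\|\mathbf{v}\|_2$.

## III. Iterative Hard Thresholding

The algorithm $IHT_s$ starts from $\mathbf{y}^{[0]}=\mathbf{0}$ and computes

$$\mathbf{y}^{[n+1]}=H_s\big(\mathbf{y}^{[n]}+\Phi^T(\mathbf{x}-\Phi\mathbf{y}^{[n]})\big). \tag{3}$$

Here $H_s$ keeps $s$ elements of largest magnitude, with ties broken arbitrarily, and sets the others to zero. We only use the fact that $H_s(\mathbf{a})$ is an $s$-sparse vector closest to $\mathbf{a}$.

## IV. Iterative Hard Thresholding for Compressed Sensing

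*A. Digest: The Main Result*

*Theorem 1:* Let $\mathbf{x}=\Phi\mathbf{y}+\mathbf{e}$, with $\mathbf{y}$ and $\mathbf{e}$ arbitrary, and let $\Phi$ have the RIP with $\beta_{2s}\le 1/8$. Then, for every $k\ge0$,

$$\|\mathbf{y}-\mathbf{y}^{[k]}\|_2\le 2^{-k}\|\mathbf{y}^s\|_2+5\tilde\epsilon_s. \tag{4}$$

Moreover, $\|\mathbf{y}-\mathbf{y}^{[k]}\|_2\le6\tilde\epsilon_s$ at every iteration $k\ge k^\star$, where

$$k^\star=\left\lceil\log_2\left(\frac{\|\mathbf{y}^s\|_2}{\tilde\epsilon_s}\right)\right\rceil. \tag{5}$$

The constants are smaller for sparse signals.

*Corollary 1:* Let $\mathbf{x}=\Phi\mathbf{y}^s+\mathbf{e}$, with $\mathbf{y}^s$ $s$-sparse, and let $\Phi$ have the RIP with $\beta_{2s}\le1/8$. Then, for every $k\ge 0$,

$$\|\mathbf{y}^s-\mathbf{y}^{[k]}\|_2\le 2^{-k}\|\mathbf{y}^s\|_2+4\|\mathbf{e}\|_2. \tag{6}$$

Moreover, the error is at most $5\|\mathbf{e}\|_2$ at every iteration $k\ge\lceil\log_2(\|\mathbf{y}^s\|_2/\|\mathbf{e}\|_2)\rceil$.

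*B. Discussion of the Main Result*

These are the conclusions of theorem 1 and corollary 1 in [1], where $\beta_{3s}<1/8$ is assumed. That assumption implies ours, because every $2s$-sparse vector is $3s$-sparse.

Two degenerate cases of (5) are read in the natural way. If $\|\mathbf{y}^s\|_2\le\tilde\epsilon_s$, no iteration is needed. Otherwise, if $\tilde\epsilon_s=0$, then $k^\star$ is infinite and (4) gives convergence to $\mathbf{y}$.

*C. Derivation of the Error Bound*

We begin with sparse signals.

*Proof:* [Proof of (6)] Consider the triangle with corners $\mathbf{y}^s$, $\mathbf{y}^{[n]}$ and $\mathbf{y}^{[n+1]}$. Its sides

$$\mathbf{r}=\mathbf{y}^s-\mathbf{y}^{[n]},\qquad \mathbf{p}=\mathbf{y}^s-\mathbf{y}^{[n+1]},\qquad \mathbf{r}-\mathbf{p}=\mathbf{y}^{[n+1]}-\mathbf{y}^{[n]}$$

are all $2s$-sparse. Let $\mathbf{a}$ be the argument of $H_s$ in (3) and put

$$\mathbf{b}=\mathbf{y}^s-\mathbf{a}=\mathbf{r}-\Phi^T(\Phi\mathbf{r}+\mathbf{e}).$$

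As $\mathbf{y}^{[n+1]}$ is at least as close to $\mathbf{a}$ as $\mathbf{y}^s$ is, we have $\|\mathbf{b}-\mathbf{p}\|_2^2\le\|\mathbf{b}\|_2^2$. Expanding the square and applying (2) to the three sides gives

$$\begin{aligned}
\|\mathbf{p}\|_2^2\le 2\langle\mathbf{p},\mathbf{b}\rangle
&=2\langle\mathbf{p},\mathbf{r}\rangle-2\langle\Phi\mathbf{p},\Phi\mathbf{r}\rangle-2\langle\Phi\mathbf{p},\mathbf{e}\rangle\\
&=Q(\mathbf{p})+Q(\mathbf{r})-Q(\mathbf{r}-\mathbf{p})-2\langle\Phi\mathbf{p},\mathbf{e}\rangle\\
&\le\tfrac18\|\mathbf{p}\|_2^2+\tfrac18\|\mathbf{r}\|_2^2+2\|\mathbf{p}\|_2\|\mathbf{e}\|_2 .
\end{aligned} \tag{7}$$

Either $\|\mathbf{p}\|_2\le0.4\|\mathbf{r}\|_2$, or we can divide (7) by $\|\mathbf{p}\|_2>0.4\|\mathbf{r}\|_2$ to get $7\|\mathbf{p}\|_2\le2.5\|\mathbf{r}\|_2+16\|\mathbf{e}\|_2$. In both cases

$$\|\mathbf{y}^s-\mathbf{y}^{[n+1]}\|_2\le0.4\,\|\mathbf{y}^s-\mathbf{y}^{[n]}\|_2+2.4\,\|\mathbf{e}\|_2. \tag{8}$$

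Since $\mathbf{y}^{[0]}=\mathbf{0}$ and $0.4\cdot4+2.4=4$, induction gives $\|\mathbf{y}^s-\mathbf{y}^{[k]}\|_2\le0.4^k\|\mathbf{y}^s\|_2+4\|\mathbf{e}\|_2$, which implies (6). ∎

For general signals we need one more inequality. Its statement is due to Needell and Tropp [2, Proposition 3.5], and we give a direct proof.

*Lemma 1:* If $\|\Phi\mathbf{u}\|_2\le\|\mathbf{u}\|_2$ for all $s$-sparse $\mathbf{u}$, then every vector $\mathbf{v}$ satisfies

$$\|\Phi\mathbf{v}\|_2\le\|\mathbf{v}\|_2+\frac{1}{\sqrt s}\|\mathbf{v}\|_1. \tag{9}$$

*Proof:* We use induction on the number of non-zero elements of $\mathbf{v}$. If there are at most $s$, the claim follows from the assumption. Otherwise, pick any $s$ of them and let $t$ be the least of their magnitudes. Put $u_i=t\,v_i/|v_i|$ at these $s$ positions and $u_i=0$ elsewhere.

Subtracting $\mathbf{u}$ from $\mathbf{v}$ lowers each of the $s$ chosen magnitudes by $t$, so at least one becomes zero. The induction hypothesis therefore applies to $\mathbf{v}-\mathbf{u}$, and

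$$\|\Phi\mathbf{v}\|_2\le\|\Phi(\mathbf{v}-\mathbf{u})\|_2+\|\mathbf{u}\|_2\le\|\mathbf{v}\|_2+\frac{\|\mathbf{v}\|_1-st}{\sqrt s}+t\sqrt s .$$

The terms in $t$ cancel. ∎

*Proof:* [Proof of (4)] Write $\mathbf{x}=\Phi\mathbf{y}^s+\tilde{\mathbf{e}}$ with $\tilde{\mathbf{e}}=\Phi(\mathbf{y}-\mathbf{y}^s)+\mathbf{e}$. Lemma 1 gives $\|\tilde{\mathbf{e}}\|_2\le\tilde\epsilon_s$. Using (6) with the noise $\tilde{\mathbf{e}}$,

$$\|\mathbf{y}-\mathbf{y}^{[k]}\|_2\le\|\mathbf{y}-\mathbf{y}^s\|_2+2^{-k}\|\mathbf{y}^s\|_2+4\tilde\epsilon_s\le2^{-k}\|\mathbf{y}^s\|_2+5\tilde\epsilon_s .$$

∎

*D. Derivation of the Iteration Count*

*Proof:* If $k\ge k^\star$, then $2^{-k}\|\mathbf{y}^s\|_2\le\tilde\epsilon_s$, so the right side of (4) is at most $6\tilde\epsilon_s$. In the corollary $\tilde\epsilon_s=\|\mathbf{e}\|_2$, and the right side of (6) is likewise at most $5\|\mathbf{e}\|_2$. ∎

## V. Comparison to Earlier Proofs

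The shortest complete proofs known to us combine one of two contraction arguments with the block proof of (9). The table lists the steps they need that are absent here.

| Step | Argument of [3], [4], with blocks | Argument of [5], [6], with blocks | This paper |
|---|---|---|---|
| Operator norm bound on a union of three supports | yes | no | no |
| Descent bound for the residual, converted to an error bound | no | yes | no |
| Sorting the tail and comparing neighbouring blocks | yes | yes | no |
| Sparsity for which the RIP is used | $3s$ | $2s$ | $2s$ |

*A. The Contraction*

The first line of (7) is Foucart's [3]. His argument goes on to form the union $\Gamma$ of the three supports and to use a bound on $\|\mathbf{I}-\Phi_\Gamma^T\Phi_\Gamma\|_2$, which must first be derived from the RIP. Versions based on the triangle inequality, such as [1] and [9], need a bound of the same kind. The second line of (7) replaces this step with an identity. It is also why sparsity $2s$ is enough, since no side of the triangle involves all three supports.

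The identity is a form of polarisation, a familiar tool in the study of the RIP [10]. The resulting inequality is closely related to the descent inequality of Garg and Khandekar [5], from whose work the sufficiency of sparsity $2s$ is known. In the form given in [6], that approach bounds the change in the residual, shows that the iterate minimises this bound, and then returns from the residual to the error. In (7) the residual is never introduced.

The shortcut keeps their range of convergence. With a general $\beta=\beta_{2s}<1$ in place of $1/8$, the same case distinction turns (7) into

$$\|\mathbf{p}\|_2\le\sqrt{\frac{\beta}{1-\beta}}\,\|\mathbf{r}\|_2+\frac{2}{1-\beta}\|\mathbf{e}\|_2 .$$

This contracts for $\beta<1/2$. After rescaling the matrix, that is the condition $\delta_{2s}<1/3$ of [5], where $\delta_{2s}=\beta/(2-\beta)$ is the usual symmetric constant.

*B. The Tail*

Needell and Tropp [2] derive (9) from an inclusion between two convex bodies. The block proof sorts the vector, cuts it into groups of $s$ elements, bounds the $\ell_2$ norm of each later group using the $\ell_1$ norm of its predecessor, and sums over the groups. The proof of lemma 1 has one subtraction, on an arbitrary choice of $s$ non-zero elements. It works because a vector with $s$ equal non-zero magnitudes has $\|\mathbf{u}\|_2=\|\mathbf{u}\|_1/\sqrt s$ exactly.

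The closest argument known to us is the sparse representation of a polytope by Cai and Zhang [11, Lemma 1.1], which is also proved by induction on the size of the support. Their induction maintains an $\ell_\infty$ constraint, for which it sorts the elements and constructs convex weights. No such constraint arises here. The device of subtracting a flat piece until an element vanishes is classical, and appears for example in the usual proof of Birkhoff's theorem on doubly stochastic matrices.

## VI. What Is and Is Not Gained

The theorem belongs to [1], and our contribution is its proof. The earlier proofs are already short, so the gain is modest and lies in the removal of the steps listed in section V. If the operator norm bound is taken for granted, Foucart's contraction step is as brief as (7). Under the stronger assumption $\beta_{3s}<1/8$ it also gives the contraction factor $1/4$, compared to $0.4$ in (8) and the $1/2$ required by the theorem. We have not tried to optimise constants.

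## VII. Conclusion

We return to the four properties listed in the abstract.

- Self-contained proof. Everything follows from the display (7), an induction over the iterations and an induction over the support size. No cited result is used.
- Use of the RIP. Definition (2) is applied only to the three sides of a triangle and to the $s$-sparse vectors in lemma 1.
- Non-sparse signals. The tail is removed in flat pieces, in any order.
- Full strength. The error bound, the iteration count and the sparse corollary of [1] all hold, for real and complex signals, whenever $\beta_{2s}\le1/8$.
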